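\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sy}{\mathfrak{S}}

\begin{document}
\title[Genus distributions of triangulations]{A Gram matrix formula and the failure of log-concavity for genus distributions of triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Mohar's conjecture that every graph which triangulates a surface has a log-concave genus distribution. Counterexamples exist on every closed surface, and on the sphere they can be taken $4$-connected: subdivide a theta graph and place a new vertex in each of its three faces. After an exponential tilt, the genus distribution has two peaks, separated by a valley of linear width and exponential depth. The proof rests on an integral over $3\times 3$ Gram matrices with a first-order phase transition. It also shows that genus polynomials of planar triangulations have zeros of arbitrarily small argument.
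\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The genus distribution of a connected graph $G$ is the sequence $a_0(G),a_1(G),\dots$ that counts its cellular embeddings in the oriented surfaces of genus $0,1,\dots$. Its systematic study goes back to Gross and Furst \cite{GF}. An embedding is encoded by a permutation, and its faces by the cycles of a product of two permutations, so the subject is close to the enumeration of maps and of factorisations in the symmetric group. A general reference is \cite{MT}.

Much of the work in the area has been guided by the 1989 conjecture of Gross, Robbins, and Tucker \cite{GRT} that the sequence is always log-concave, that is, $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$.

\subsubsection*{Log-concave families}
The case of bouquets of circles was proved in \cite{GRT}. Stanley's theorem on products with a long cycle \cite{Stanley} gives the stronger property that their genus polynomials $\sum_k a_kx^k$ have only real zeros. Character methods give related results for certain directed embeddings \cite{CF} and bicoloured maps with two faces \cite{BC}. Criteria for linear chains of graphs are developed in \cite{GMTW}.

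\subsubsection*{Zeros of genus polynomials}
Stahl \cite{Stahl97} conjectured that all genus polynomials are real-rooted. This is false \cite{CL}, even for cubic graphs \cite{CDM}. The zeros have recently been shown to be dense in the complex plane \cite{Density}.

\subsubsection*{Counterexamples to log-concavity}
The conjecture of Gross, Robbins, and Tucker was disproved by Mohar \cite{Mohar}, with $4$-connected examples. Further counterexamples, which are $2$-connected, outerplanar, and of maximum degree three, appear in \cite{Density}.

\subsubsection*{Triangulations}
Mohar proposed two replacements for the original conjecture. The first is that every genus distribution is unimodal \cite[Conjecture 9]{Mohar}. The second is that log-concavity holds for every graph that triangulates some surface \cite[Conjecture 10]{Mohar}. The most rigid instance of the latter is that of planar triangulations, whose embedding in the sphere is unique up to reflection.

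\subsection{Results}
We prove that the second conjecture is false on every closed surface (Theorem~\ref{thm:main}). On the sphere it fails for all large members of an explicit family $T_n$ of $4$-connected triangulations with $3n+5$ vertices. The failure takes place on a macroscopic scale: for a suitable $x>0$, the sequence $a_k(T_n)x^k$ has two peaks, and it is exponentially smaller than both on an interval between them of length proportional to $n$ (Theorem~\ref{thm:valley}). Moreover, no sector around the positive real axis is free of zeros of the genus polynomials of the $T_n$ (Theorem~\ref{thm:zeros}).

The argument is asymptotic, and we do not determine the first $n$ for which $T_n$ is a counterexample. We do not settle the unimodality conjecture.

We describe embeddings by permutation-partition pairs, as in \cite{Stahl80}, and sum over the permutations at three vertices of large degree by the Wick formula for complex Wishart matrices, see \cite{GLM}. This produces a system of three unit vectors in $\C^N$. The determinant of their Gram matrix has a cubic term, which makes the phase transition of the system discontinuous. That mechanism is well known in statistical mechanics. For models that weight each loop by a constant, see \cite{NCSOS,Bjornberg}. The new points are its realisation in a planar triangulation, and the passage from arbitrary permutations to cyclic orders.

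\subsection{Organisation of the paper}
Section~\ref{sec:prelim} defines the graphs and expresses their faces by permutations. The Gram matrix formula is proved in Section~\ref{sec:gram}, and Section~\ref{sec:growth} extracts the growth rate of the face polynomial from it. The main results are in Section~\ref{sec:failure}. Section~\ref{sec:zeros} concerns the zeros.

\section{Genus distributions and permutations}\label{sec:prelim}

We write $\ell(\sigma)$ for the number of cycles of a permutation $\sigma$, and $N^{\overline{k}}=N(N+1)\cdots(N+k-1)$. All graphs are finite.

\subsection{Rotation systems}

\begin{definition}[Genus distribution]
A \emph{rotation system} of a connected graph $G$ is a choice of a cyclic order, or \emph{rotation}, of the half-edges at each vertex. It determines a cellular embedding of $G$ in a closed oriented surface. A face is traced by following an edge and continuing along the next edge in the rotation at its endpoint. If there are $F$ faces, the genus $k$ is given by $|V(G)|-|E(G)|+F=2-2k$. We denote the number of rotation systems of genus $k$ by $a_k(G)$, and the \emph{genus polynomial} by $\Gamma_G(x)=\sum_k a_k(G)x^k$.
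\end{definition}

By Duke's theorem \cite{Duke}, the integers $k$ with $a_k(G)>0$ form an interval. A log-concave genus distribution therefore satisfies
\begin{equation}\label{eq:novalley}
a_kx^k\ge \min\{a_{k_1}x^{k_1},\,a_{k_2}x^{k_2}\}\qquad\text{for all } x>0 \text{ and } k_1<k<k_2 .
\end{equation}

The next lemma allows us to ignore a bounded number of edges.

\begin{lemma}\label{lem:perturb}
Let $H$ be a connected subgraph of a connected graph $G$, with $|E(G)|\le |E(H)|+b$. There is an integer $K\ge1$ such that, for all $k$,
\[
a_k(G)\le K\sum_{j=k-b}^{k}a_j(H),\qquad K\,a_k(H)\le\sum_{j=k}^{k+b}a_j(G).
\]
Moreover, $Kx^b\,\Gamma_H(x)\le\Gamma_G(x)\le K\,\Gamma_H(x)$ for $0<x\le1$.
\end{lemma}
\begin{proof}
Every rotation system of $H$ has the same number $K$ of extensions to $G$. We can build $G$ from $H$ by adding edges one at a time, keeping the graph connected. An edge with a new endpoint preserves the genus. Any other edge either splits a face or merges two faces, so it raises the genus by $0$ or $1$. Hence an extension of a rotation system of genus $k$ has genus between $k$ and $k+b$, which gives all the inequalities.
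\end{proof}

\subsection{Graphs with three hubs}

\begin{definition}[The graphs $H_n$ and $T_n$]\label{def:graphs}
Let $n\ge2$. Take three vertices $u_1,u_2,u_3$, called \emph{hubs}, and three disjoint paths $L_{12},L_{13},L_{23}$ with $n$ vertices each. Join each vertex of $L_{ij}$ to $u_i$ and to $u_j$ by two edges, called \emph{spokes}. The resulting graph is $H_n$.

The graph $T_n$ is obtained by adding two further vertices, the \emph{poles}. One pole is joined to the first vertex of each path, the other to the last vertex of each path, and both are joined to the three hubs.
\end{definition}

\begin{lemma}\label{lem:tri}
The graph $T_n$ is a $4$-connected triangulation of the sphere.
\end{lemma}
\begin{proof}
The paths and the poles form a plane theta graph, and $T_n$ arises by placing a hub in each face and joining it to the whole boundary. So $T_n$ is a simple plane triangulation. The hubs are pairwise non-adjacent, and the theta graph has no triangles. Its three facial cycles have no chords. Thus every triangle of $T_n$ consists of a hub and an edge of the surrounding cycle, and bounds a face. A plane triangulation with at least five vertices and no separating triangle is $4$-connected.
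\end{proof}

Since $T_n$ has only twelve edges more than $H_n$, we work with $H_n$ until Section~\ref{sec:triang}. It has $3n+3$ vertices and $9n-3$ edges, so an embedding of genus $k$ has
\begin{equation}\label{eq:euler}
F=6n-4-2k
\end{equation}
faces.

\begin{notation}
Let $S$ be the set of the $6n$ spokes, and let $c(e)\in\{1,2,3\}$ be the index of the hub of $e\in S$. Let $\Sy$ be the group of permutations of $S$ that preserve $c$. A choice of rotations at the hubs is the same as an element $\sigma\in\Sy$ with $\ell(\sigma)=3$.

Let $\omega$ denote a choice of rotations at the vertices of the paths. After detaching the spokes from the hubs, $\omega$ makes each path with its spokes into a plane tree, whose contour orders these $2n$ spokes cyclically. We write $\varphi_\omega$ for the permutation of $S$ formed by these three cycles of length $2n$.
\end{notation}

A face that enters a path along the spoke $e$ leaves it along $\varphi_\omega(e)$, turns at a hub, and continues along $\sigma\varphi_\omega(e)$. Every face visits a hub, because the contour of a tree covers both sides of all its edges. The number of faces is therefore $\ell(\sigma\varphi_\omega)$.

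\begin{definition}[Face polynomials]
We define
\[
P_n(N)=\sum_\omega\sum_{\substack{\sigma\in\Sy\\ \ell(\sigma)=3}}N^{\ell(\sigma\varphi_\omega)}=\sum_k a_k(H_n)N^{6n-4-2k},
\qquad
Z_n(N)=\sum_\omega\sum_{\sigma\in\Sy}N^{\ell(\sigma\varphi_\omega)} .
\]
\end{definition}

Both polynomials have degree at most $6n$, and $P_n\le Z_n$ coefficientwise.

\section{The Gram matrix formula}\label{sec:gram}

In this section we compute $Z_n(N)$ for integers $N\ge3$.

\subsection{Summing over the hubs}
Let $v_1,v_2,v_3$ be independent uniform unit vectors in $\C^N$, and let $R=(\langle v_i,v_j\rangle)_{i,j}$ be their Gram matrix. We write $\E_N$ for the corresponding expectation. For $i<j$, put
\[
m_{ij}(\omega)=\#\{e\in S : c(e)=i,\ c(\varphi_\omega e)=j\},\qquad m(\omega)=\sum_{i<j}m_{ij}(\omega).
\]
The number $m_{ij}$ depends only on the rotations along $L_{ij}$. The spokes of that path spell a cyclic word in the letters $i,j$, so $m_{ij}$ also counts the changes from $j$ to $i$.

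\begin{lemma}\label{lem:wick}
For every $\omega$,
\[
\sum_{\sigma\in\Sy}N^{\ell(\sigma\varphi_\omega)}=\big(N^{\overline{2n}}\big)^3\,\E_N\prod_{i<j}|R_{ij}|^{2m_{ij}(\omega)} .
\]
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_\omega$, and let $z_1,z_2,z_3$ be independent standard complex Gaussian vectors in $\C^N$. In coordinates,
\[
\prod_{e\in S}\langle z_{c(e)},z_{c(\varphi e)}\rangle=\sum_{p\colon S\to\{1,\dots,N\}}\ \prod_{e\in S}z_{c(e),p(e)}\,\overline{z_{c(e),p(\varphi^{-1}e)}} .
\]
By Wick's formula, the expectation of a summand is the number of $\sigma\in\Sy$ with $p(\sigma e)=p(\varphi^{-1}e)$ for all $e$. This condition says that $p$ is constant on the cycles of $\sigma\varphi$. So the expectation of the product is the left-hand side of the lemma.

Now write $z_i=|z_i|v_i$. The lengths are independent of the directions. Each length occurs to the power $4n$, and $\E|z_i|^{4n}=N^{\overline{2n}}$. The directions contribute $\prod_{i<j}(R_{ij}R_{ji})^{m_{ij}}$.
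\end{proof}

The law of $R$ is classical, and we recall its derivation.

\begin{lemma}\label{lem:density}
The vector $(R_{12},R_{13},R_{23})\in\C^3$ has density $\pi^{-3}(N-1)^2(N-2)(\det R)^{N-3}$ on the set where $R$ is positive definite.
\end{lemma}
\begin{proof}
The projection $\xi$ of a uniform unit vector to a subspace of dimension $d<N$ has density $\pi^{-d}(N-1)\cdots(N-d)(1-|\xi|^2)^{N-d-1}$. With $d=1$ this gives the law of $R_{12}$. Next, condition on $v_1,v_2$ and let $\xi$ be the projection of $v_3$ to their span. The map $\xi\mapsto(R_{13},R_{23})$ has real Jacobian $1-|R_{12}|^2$, and $\det R=(1-|R_{12}|^2)(1-|\xi|^2)$. Multiplying the densities gives the claim.
\end{proof}

\subsection{Summing over the paths}
Let $w_n(s)=\sum s^{m_{12}}$, where the sum runs over the rotations at the vertices of $L_{12}$. Define
\[
\Lambda(s)=\frac{1+5s+\sqrt{1+34s+s^2}}{2},\qquad s\ge0 .
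\]
As $1+34s+s^2=(s+17)^2-288$, the function $\Lambda$ is concave, and so is $\log\Lambda$. Since $\Lambda(0)=1$ and $\Lambda'(0)=11$, we have
\begin{equation}\label{eq:Lambda}
\log\Lambda(s)\le 11s,\qquad \log\Lambda(s)=11s+O(s^2)\quad(s\to0).
\end{equation}
Also $\Lambda(s)\ge1+3s$, because the square root is at least $1+s$.

\begin{lemma}\label{lem:transfer}
We have
\[
w_n(s)=\frac{2s}{3}\begin{pmatrix}1&1\end{pmatrix}\begin{pmatrix}1+3s&4s\\2&2s\end{pmatrix}^{n-1}\begin{pmatrix}1\\0\end{pmatrix},
\]
and $\frac{s}{6}\Lambda(s)^{n-1}\le w_n(s)\le\Lambda(s)^n$ for all $s\ge0$.
\end{lemma}
\begin{proof}
Call the two letters $i$ and $j$. Cut the path after its $k$-th vertex. The contour of the initial part spells a linear word, which we weight by $s$ to the number of changes from $i$ to $j$ in its cyclic closure. For $k=1$ the word is $ij$ or $ji$. If the word is $W$ at one vertex, the six rotations at the next inner vertex give the six arrangements of $W$, $i$, and $j$. Up to exchanging the letters, their effect on the weight is as follows:
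\[
\begin{array}{c|cccccc}
 & iWj & jWi & ijW & jiW & Wij & Wji\\ \hline
W=i\cdots j & 1 & s & s & 1^* & s & 1^*\\
W=i\cdots i & s & s & s^* & s & s & s^*
\end{array}
\]
A star marks a word whose first and last letters agree. Let $A_k$ and $B_k$ be the total weights of the words with different and with equal end letters, respectively. Then $(A_1,B_1)=(2s,0)$, and
\[
A_{k+1}=(1+3s)A_k+4sB_k,\qquad B_{k+1}=2A_k+2sB_k .
\]
At the last vertex we choose a cyclic arrangement of $W,i,j$, and each arises from three linear ones. Applying the recursion once more thus gives $w_n=(A_n+B_n)/3$, which is the stated formula.

The matrix has eigenvalue $\Lambda$, with right eigenvector $(1,2/(\Lambda-2s))$ and left eigenvector $(1,4s/(\Lambda-2s))$. As $\Lambda-2s\ge1+s$, their second entries lie in $[0,2]$ and $[0,4]$, respectively. Comparing $(A_1,B_1)$ with the right eigenvector gives $A_n+B_n\le6s\Lambda^{n-1}\le3\Lambda^n$. Pairing with the left one gives $4(A_n+B_n)\ge2s\Lambda^{n-1}$.
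\end{proof}

Summing Lemma~\ref{lem:wick} over $\omega$ yields the formula on which the rest of the paper is based.

\begin{theorem}[Gram matrix formula]\label{thm:gram}
For all integers $n\ge2$ and $N\ge3$,
\[
Z_n(N)=\big(N^{\overline{2n}}\big)^3\;\E_N\prod_{i<j}w_n\big(|R_{ij}|^2\big).
\]
\end{theorem}

\section{Exponential growth of the face polynomials}\label{sec:growth}

We now take $N$ proportional to $n$. For $t>0$ and $0\le r<1$, set
\begin{gather*}
N_t=\lceil tn\rceil+3,\qquad h(t)=3\int_t^{t+2}\log x\,dx,\qquad I(r)=-\log(1-3r^2+2r^3),\\
\psi(t)=\sup_{0\le r<1}\big(3\log\Lambda(r^2)-tI(r)\big).
\end{gather*}
The function $I$ increases from $0$ to $\infty$, and
\begin{equation}\label{eq:I}
I(r)\ge3r^2-2r^3\ge r^2 .
\end{equation}
Taking $r=0$ shows that $\psi\ge0$. Throughout, $o(n)$ refers to $n\to\infty$ with the other parameters fixed.

\subsection{Arbitrary permutations at the hubs}
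For a Gram matrix $R$, define $\rho\ge0$ by $3\rho^2=\sum_{i<j}|R_{ij}|^2$. Almost surely $\rho<1$.

\begin{lemma}\label{lem:laplace}
Let $y>0$. For every $R$,
\begin{equation}\label{eq:pointwise}
\sum_\omega y^{m(\omega)}\prod_{i<j}|R_{ij}|^{2m_{ij}(\omega)}\le\Lambda(y\rho^2)^{3n}.
\end{equation}
For every $t>0$ and every interval $J\subset[0,1)$,
\begin{equation}\label{eq:laplace}
\E_{N_t}\big[\mathbf 1_{\rho\in J}\,\Lambda(y\rho^2)^{3n}\big]\le N_t^3\exp\Big(n\sup_{r\in J}\big(3\log\Lambda(yr^2)-tI(r)\big)\Big).
\end{equation}
\end{lemma}
\begin{proof}
The left-hand side of \eqref{eq:pointwise} equals $\prod_{i<j}w_n(y|R_{ij}|^2)$. So the bound follows from Lemma~\ref{lem:transfer} and the concavity of $\log\Lambda$. By the inequality of arithmetic and geometric means,
\[
\det R=1-3\rho^2+2\operatorname{Re}(R_{12}R_{23}R_{31})\le e^{-I(\rho)} .
\]
As $N_t-3\ge tn$, the density in Lemma~\ref{lem:density} is at most $\pi^{-3}N_t^3e^{-tnI(\rho)}$. It is supported in the unit polydisc, which has volume $\pi^3$. This proves \eqref{eq:laplace}.
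\end{proof}

\begin{proposition}\label{prop:Z}
For every $t>0$, we have $Z_n(N_t)=n^{6n}\exp\big(n(h(t)+\psi(t))+o(n)\big)$.
\end{proposition}
\begin{proof}
A Riemann sum gives
\begin{equation}\label{eq:hub}
\big(N_t^{\overline{2n}}\big)^3=n^{6n}e^{nh(t)+o(n)} .
\end{equation}
The upper bound follows from Theorem~\ref{thm:gram} and Lemma~\ref{lem:laplace} with $y=1$.

For the lower bound, fix $0<r<1$. The matrix with unit diagonal and all other entries equal to $r$ is positive definite, with determinant $e^{-I(r)}$. The integrand in Theorem~\ref{thm:gram} is non-negative, so we may restrict it to a small neighbourhood of this matrix. Apply the lower bound of Lemma~\ref{lem:transfer}, let $n\to\infty$, and then shrink the neighbourhood. We obtain
\[
\liminf_{n\to\infty}\frac1n\log\E_{N_t}\prod_{i<j}w_n(|R_{ij}|^2)\ge3\log\Lambda(r^2)-tI(r).
\]
The supremum of the right-hand side over $0<r<1$ is $\psi(t)$.
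\end{proof}

\subsection{Rotations at the hubs}
To return from $Z_n$ to $P_n$, we show that the permutations $\sigma$ which dominate $Z_n$ have few cycles.

\begin{lemma}\label{lem:fewcycles}
Fix $\omega$ and $N>0$. Choose $\sigma\in\Sy$ with probability proportional to $N^{\ell(\sigma\varphi_\omega)}$. Then $\E\,\ell(\sigma)\le Cn^{7/8}$, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Put $\varphi=\varphi_\omega$ and $\tau=\sigma\varphi$. Then $\tau$ ranges over the permutations with $c(\tau e)=c(\varphi e)$ for all $e$, and it has weight $N^{\ell(\tau)}$. Call $(c(e),c(\varphi e))$ the \emph{type} of $e$. The law of $\tau$ is invariant under conjugation by type-preserving permutations.

We count the cycles of $\varphi^{-1}\tau$, which is conjugate to $\sigma$. Call a spoke \emph{rare} if fewer than $\sqrt n$ spokes have its type, and let $M=\lfloor n^{1/8}\rfloor$. At most $9\sqrt n$ cycles contain a rare spoke, and at most $6n/M$ cycles are longer than $M$. It therefore suffices to show that a given spoke $e_0$ lies on one of the other cycles with probability $O(n^{-1/8})$.

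For $j\ge0$, put
\[
e_{j+1}=\varphi^{-1}\tau e_j,\qquad X_j=\{e_i,\tau e_i: i<j\},\qquad Y_j=\{\varphi^ke_i: i\le j,\ 0\le k\le M+1\}.
\]
Step $j$ is a \emph{jump} if $\tau e_j\ne e_j$, and a \emph{short jump} if in addition $\tau e_j\in Y_j$.

We claim that $e_j\notin X_j$ whenever $j\le M$ and no step before $j$ is a short jump. If there is no jump at all before $j$, then $e_i=\varphi^{-i}e_0$ for $i\le j$, and the claim holds because the cycles of $\varphi$ have length $2n>M$. Otherwise, let $l<j$ be the last jump, so that $e_j=\varphi^{-(j-l)}\tau e_l$. For the same reason as before, $e_j$ differs from $\tau e_l$ and from $e_i=\tau e_i$ for $l<i<j$. Each remaining element of $X_j$ is of the form $e_i$ or $\varphi e_i$ with $i\le l$. If $e_j$ were one of these, then $\tau e_l$ would lie in $Y_l$, and step $l$ would be a short jump. This proves the claim.

Suppose that the cycle of $e_0$ has length at most $M$ and contains no rare spoke. By the claim, there is a first short jump at some step $j<M$. At that step, $e_j$ is not rare and $e_j\notin X_j$.

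Condition on values of $\tau e_0,\dots,\tau e_{j-1}$ for which $e_j$ has these two properties. These values determine $e_j$, $X_j$, and $Y_j$. The conditional law of $\tau$ is invariant under conjugation by type-preserving permutations that fix $X_j$ pointwise. Let $f\ne e_j$ be a spoke. As $e$ runs over the spokes of the type of $e_j$ outside $X_j\cup\{f\}$, the events $\{\tau e=f\}$ are disjoint and equally likely. Hence the conditional probability of $\tau e_j=f$ is at most $1/(\sqrt n-2M-1)$. Summing over $f\in Y_j\setminus\{e_j\}$ and $j<M$ bounds the required probability by
\[
\frac{M^2(M+2)}{\sqrt n-2M-1}=O(n^{-1/8}). \qedhere
\]
\end{proof}

\begin{theorem}[Growth rate]\label{thm:growth}
For every $t>0$,
\[
P_n(tn)=n^{6n}\exp\big(n(h(t)+\psi(t))+o(n)\big).
\]
\end{theorem}
\begin{proof}
Let $D=\lceil2Cn^{7/8}\rceil$. By Lemma~\ref{lem:fewcycles} and Markov's inequality, the terms with $\ell(\sigma)\le D$ carry at least half of $Z_n(N_t)$. Such a $\sigma$ can be turned into a permutation $\sigma'\in\Sy$ with three cycles by multiplying it by at most $D$ transpositions. This changes $\ell(\sigma\varphi_\omega)$ by at most $D$, and each $\sigma'$ arises from at most $(36n^2)^D$ permutations $\sigma$. Therefore
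\[
\tfrac12(36n^2N_t)^{-D}Z_n(N_t)\le P_n(N_t)\le Z_n(N_t).
\]
The prefactor on the left is $e^{-o(n)}$. Since $\deg P_n\le6n$, we also have $1\le P_n(N_t)/P_n(tn)\le e^{24/t}$. The result now follows from Proposition~\ref{prop:Z}.
\end{proof}

\section{Failure of log-concavity}\label{sec:failure}

\subsection{The critical point}
Define
\[
t_c=\sup_{0<r<1}\frac{3\log\Lambda(r^2)}{I(r)} .
\]

\begin{lemma}\label{lem:critical}
We have $11<t_c<\infty$, and $\psi(t)=0$ for $t\ge t_c$. Moreover, there are $r_0\in(0,1)$ and $y_0>1$ such that
\begin{align}
3\log\Lambda(y_0r^2)&\le t_cI(r)&&\text{for }0\le r\le r_0,\label{eq:local}\\
\psi(t)&\ge(t_c-t)I(r_0)&&\text{for }0<t\le t_c.\label{eq:kink}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:Lambda}, as $r\to0$,
\[
\frac{3\log\Lambda(r^2)}{I(r)}=\frac{33r^2+O(r^4)}{3r^2-2r^3+O(r^4)}=11+\frac{22}{3}r+O(r^2).
\]
The ratio tends to $0$ as $r\to1$. Hence its supremum exceeds $11$ and is attained at some $r_*\in(0,1)$. The vanishing of $\psi$ for $t\ge t_c$ follows from the definition of $t_c$.

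As $3t_c>33$, we can choose $y_0>1$ and $0<r_0<r_*$ with $33y_0\le t_c(3-2r_0)$. Then \eqref{eq:local} follows from \eqref{eq:Lambda} and \eqref{eq:I}. Taking $r=r_*$ in the definition of $\psi$ gives $\psi(t)\ge(t_c-t)I(r_*)$, which implies \eqref{eq:kink}.
\end{proof}

\begin{remark}
The strict inequality $t_c>11$ is the reason for using three hubs. It comes from the term $2\operatorname{Re}(R_{12}R_{23}R_{31})$ of the determinant. With two hubs and one path, the corresponding ratio is $\log\Lambda(r^2)/(-\log(1-r^2))$, which never exceeds $11$.
\end{remark}

\subsection{A valley between two peaks}
By Lemma~\ref{lem:critical}, the growth rate of $P_n(tn)$ has a corner at $t_c$. A corner alone is compatible with log-concavity, since the logarithms of the coefficients could be linear on a long interval. We therefore estimate the coefficients themselves.

\begin{notation}
Put
\[
\alpha=t_ch'(t_c)=3t_c\log(1+2/t_c),\qquad \kappa=t_cI(r_0).
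\]
Then $0<\alpha<6$ and $\kappa>0$, and $h(t_ce^u)=h(t_c)+\alpha u+O(u^2)$ as $u\to0$. For a polynomial $Q$, define the normalised coefficients
\[
q_F(Q)=(t_cn)^F\,n^{-6n}e^{-nh(t_c)}\,[N^F]\,Q(N),
\]
so that
\begin{equation}\label{eq:tilt}
\sum_Fq_F(Q)\,e^{uF}=n^{-6n}e^{-nh(t_c)}\,Q(t_ce^un).
\end{equation}
\end{notation}

\begin{proposition}\label{prop:valley}
There is $c_0>0$ such that, for all large $n$,
\[
q_F(P_n)\le e^{-c_0n}\qquad\text{whenever}\qquad \alpha-\tfrac23\kappa\le F/n\le\alpha-\tfrac13\kappa .
\]
\end{proposition}
\begin{proof}
It suffices to prove the bound for $Z_n$. For $\varepsilon>0$, write $Z_n=Z'+Z''$, where $Z'$ collects the terms with $m(\omega)\le\varepsilon n$. Both parts have non-negative coefficients. We estimate their values using Lemma~\ref{lem:wick}, Lemma~\ref{lem:laplace}, \eqref{eq:hub}, and $tn\le N_t$.

For $Z'$, use $\mathbf 1_{m\le\varepsilon n}\le3^{\varepsilon n-m}$ and take $y=1/3$. If $t\ge11$, then $3\log\Lambda(r^2/3)\le11r^2\le tI(r)$ for all $r$. Hence
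\begin{equation}\label{eq:low}
Z'(tn)\le n^{6n}\exp\big(n(h(t)+\varepsilon\log3)+o(n)\big)\qquad(t\ge11).
\end{equation}

For $Z''$, let $t\ge t_c$ and split the expectation at $\rho=r_0$. On $\{\rho\le r_0\}$, use $\mathbf 1_{m>\varepsilon n}\le y_0^{m-\varepsilon n}$ and \eqref{eq:local}. On $\{\rho>r_0\}$, drop the condition on $m$ and use
\[
3\log\Lambda(r^2)-tI(r)\le-(t-t_c)I(r)\le-(t-t_c)I(r_0).
\]
This gives
\begin{equation}\label{eq:high}
Z''(tn)\le n^{6n}\exp\Big(n\big(h(t)-\min\{\varepsilon\log y_0,\,(t-t_c)I(r_0)\}\big)+o(n)\Big)\qquad(t\ge t_c).
\end{equation}

Now let $F$ be in the stated range. Take $t=t_ce^{-u}$ with $u>0$ so small that $t\ge11$. By \eqref{eq:tilt} and \eqref{eq:low},
\[
q_F(Z')\le\exp\Big(n\big(-\tfrac13\kappa u+O(u^2)+\varepsilon\log3\big)+o(n)\Big),
\]
where the constant in $O(u^2)$ does not depend on $\varepsilon$. Fix first $u$ and then $\varepsilon$ so that the coefficient of $n$ is negative.

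With this $\varepsilon$, take $t=t_ce^{v}$, where $0<\kappa v\le\varepsilon\log y_0$. Since $(t-t_c)I(r_0)\ge\kappa v$, the minimum in \eqref{eq:high} is at least $\kappa v$. Thus
\[
q_F(Z'')\le\exp\Big(n\big(\tfrac23\kappa v+O(v^2)-\kappa v\big)+o(n)\Big).
\]
For small $v$ the coefficient of $n$ is again negative. Both bounds are uniform in $F$, and adding them proves the proposition.
\end{proof}

\begin{proposition}\label{prop:peaks}
For every $\delta>0$ and all large $n$, there are integers $F_+>(\alpha-\frac13\kappa)n$ and $F_-<(\alpha-\frac23\kappa)n$ with $q_{F_\pm}(P_n)\ge e^{-\delta n}$.
\end{proposition}
\begin{proof}
Write $q_F=q_F(P_n)$. By Theorem~\ref{thm:growth} and $\psi(t_c)=0$, we have $\sum_Fq_F=e^{o(n)}$. Fix a small $u>0$. Theorem~\ref{thm:growth}, \eqref{eq:tilt}, and Lemma~\ref{lem:critical} give
\begin{align*}
\sum_Fq_Fe^{uF}&\ge\exp\big(n(\alpha u-O(u^2))-o(n)\big),\\
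\sum_Fq_Fe^{-uF}&\ge\exp\big(n(-(\alpha-\kappa)u-O(u^2))-o(n)\big).
\end{align*}
The terms with $F\le(\alpha-\frac13\kappa)n$ contribute at most $\exp(n(\alpha-\frac13\kappa)u+o(n))$ to the first sum. The terms with $F\ge(\alpha-\frac23\kappa)n$ contribute at most $\exp(-n(\alpha-\frac23\kappa)u+o(n))$ to the second. For small $u$, both contributions are negligible.

Each sum has at most $6n+1$ terms, and $0\le F\le6n$. So the largest remaining terms give indices $F_\pm$ in the required ranges with $q_{F_\pm}\ge\exp(-O(u)n-o(n))$. It remains to take $u$ small in terms of $\delta$.
\end{proof}

\subsection{Triangulations}\label{sec:triang}

\begin{theorem}[Exponential valley]\label{thm:valley}
There are constants $c_1>0$ and $0<\gamma_1<\gamma_2$ with the following property. Let $b\ge0$, let $n$ be sufficiently large in terms of $b$, and put $x_n=(t_cn)^{-2}$. Let $G$ be a connected graph that contains $H_n$ and has at most $b$ further edges. Then there are integers $k_1<\gamma_1n$ and $k_2>\gamma_2n$ with $a_{k_1}(G),a_{k_2}(G)>0$ such that
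\[
a_k(G)\,x_n^k\le e^{-c_1n}\min\big\{a_{k_1}(G)\,x_n^{k_1},\ a_{k_2}(G)\,x_n^{k_2}\big\}\qquad\text{for all }k\in[\gamma_1n,\gamma_2n].
\]
In particular, the genus distribution of $G$ is not log-concave.
\end{theorem}
\begin{proof}
By \eqref{eq:euler}, we have $a_k(H_n)x_n^k=\lambda_n\,q_{6n-4-2k}(P_n)$, where $\lambda_n>0$ does not depend on $k$. Fix
\[
\frac{6-\alpha}{2}+\frac\kappa6<\gamma_1<\gamma_2<\frac{6-\alpha}{2}+\frac\kappa3 ,
\]
and let $K$ be as in Lemma~\ref{lem:perturb}. Shifting the genus by at most $b$ changes $x_n^k$ by a factor polynomial in $n$.

Let $k\in[\gamma_1n,\gamma_2n]$ and $k-b\le j\le k$. For large $n$, the number $F=6n-4-2j$ lies in the range of Proposition~\ref{prop:valley}. The first inequality of Lemma~\ref{lem:perturb} therefore gives
\[
a_k(G)x_n^k\le K\lambda_ne^{-c_0n+o(n)} .
\]
Next, apply Proposition~\ref{prop:peaks} with $\delta=c_0/2$. The second inequality of Lemma~\ref{lem:perturb} gives integers $k_1$ and $k_2$ within distance $b$ of the genera corresponding to $F_+$ and $F_-$, respectively, with
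\[
a_{k_i}(G)x_n^{k_i}\ge K\lambda_ne^{-c_0n/2-o(n)} .
\]
For large $n$ we have $k_1<\gamma_1n$ and $k_2>\gamma_2n$. So the inequality holds with $c_1=c_0/3$, and it violates \eqref{eq:novalley}.
\end{proof}

\begin{theorem}[Counterexamples on every surface]\label{thm:main}
For all sufficiently large $n$, the genus distribution of the $4$-connected planar triangulation $T_n$ is not log-concave. Every closed surface, orientable or not, is triangulated by infinitely many simple graphs whose genus distribution is not log-concave.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:tri} and Theorem~\ref{thm:valley} with $b=12$. For the second, fix a simplicial triangulation of the surface. Remove the interior of one of its faces and of one face of $T_n$, and identify the two boundary triangles. The result is a simplicial triangulation of the same surface. Its graph contains $H_n$, and the number of further edges does not depend on $n$, so Theorem~\ref{thm:valley} applies.
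\end{proof}

\section{Zeros of genus polynomials}\label{sec:zeros}

As in the theory of Yang and Lee \cite{YL}, the corner of the growth rate forces zeros towards the positive real axis.

\begin{theorem}\label{thm:zeros}
For every $\eta\in(0,\pi)$ and all sufficiently large $n$, the polynomial $\Gamma_{T_n}$ has a zero $\zeta$ with $|\arg\zeta|<\eta$.
\end{theorem}
\begin{proof}
Since $T_n$ is planar, $\Gamma_{T_n}(0)\neq0$. For real $u$, put
\[
f_n(u)=\frac1n\log\frac{\Gamma_{T_n}(x_ne^{-2u})}{\Gamma_{T_n}(x_n)} .
\]
By Lemma~\ref{lem:perturb}, \eqref{eq:euler}, and Theorem~\ref{thm:growth}, the functions $f_n$ converge pointwise to
\[
f(u)=h(t_ce^u)-h(t_c)+\psi(t_ce^u)-6u .
\]
Lemma~\ref{lem:critical} shows that $f(u)+f(-u)\ge\kappa u-O(u^2)$ for small $u>0$.

Suppose that, for infinitely many $n$, all zeros $\zeta$ satisfy $|\arg\zeta|\ge\eta$. Then $|x-\zeta|^2\ge4x|\zeta|\sin^2(\eta/2)$ for every $x>0$. With $x=x_ne^{-2u}$, we obtain
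\[
|f_n''(u)|=\frac4n\,\bigg|\sum_\zeta\frac{x\zeta}{(x-\zeta)^2}\bigg|\le\frac{\deg\Gamma_{T_n}}{n\sin^2(\eta/2)} .
\]
This is bounded uniformly in $n$ and $u$, since the degree is $O(n)$. As $f_n(0)=0$, passing to the limit gives $f(u)+f(-u)=O(u^2)$, a contradiction.
\end{proof}

\end{document}
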